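\documentclass[a4paper,12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,total={7in,9in}]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ins}{\operatorname{Ins}}

\title{Moments, Norms and Supports\\ for Mixtures of Independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the $L^p$-norm of a sum of centered self-adjoint random variables under an arbitrary bigraph mixture of Boolean, monotone, tensor and free independence, for every even $p$ and for $p=\infty$. The constants do not depend on $p$, on the graph or on the distributions. We deduce that a BMT central limit law has compact support if and only if the limiting digraph satisfies a cubic inequality, which solves a problem of Arizmendi, Mendoza and Vazquez-Becerra. We also classify the possible tails of central limit laws and find, up to a universal factor, the spectral radius of simple random walk on every right-angled Artin or Coxeter group.
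\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size of a sum $X=\sum_v x_v$ of independent random variables in a non-commutative probability space $(\mathcal A,\varphi)$. For tensor and for free independence this is well understood. In the first case, Lata{\l}a \cite{Lat} computed $\|X\|_p$ up to universal constants from the distributions of the summands. In the second, the same is achieved by Voiculescu's norm inequality \cite{Voi} and its $L^p$-version due to Junge, Parcet and Xu \cite{JPX}.

One can also let the type of independence vary from pair to pair. M{\l}otkowski \cite{Mlo} and Speicher and Wysocza\'nski \cite{SW} mixed tensor and free independence. The resulting $\epsilon$-freeness is the independence of graph products of groups and operator algebras \cite{Gre,CF}. Arizmendi, Mendoza and Vazquez-Becerra \cite{AMV} introduced BMT independence, in which a digraph prescribes Boolean, monotone and tensor relations. Both notions are cases of the bigraph independence of Gilliers and Jekel \cite{GJ}, which allows all five natural independences.

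For such mixtures even the order of magnitude of $\|X\|_p$ was unknown. In \cite{AMV} it is shown that a central limit law is unbounded when the graphs contain cliques of linear size, and that the number of edges does not decide boundedness. The authors ask which properties of the digraphs determine compactness of the support, and which laws can occur \cite[Section 7, (4) and (5)]{AMV}. For $\epsilon$-freeness, C\'ebron, Oliveira Santos and Youssef \cite{COY} proved compactness when the limiting graphon stays away from $1$. For $N$ standard $\epsilon$-free semicircular variables on a graph with clique number $\omega$, Oliveira Santos, Tripathi and Youssef \cite{OTY} bounded the norm of the sum by $2\sqrt{N\omega}$, with weighted and $L^p$ refinements. Collins and Miyagawa \cite{CM} gave spectral upper bounds and a lower bound of order $\omega+\sqrt N$; see also \cite{CKL}. These upper and lower bounds can be a power of $N$ apart.

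We show that the size of $X$ is governed by a cubic form. If $x_v$ has variance $a_v^2$ and $(V,E)$ is the independence digraph, then in the BMT case this form is
\[
Q(g)=\sum_{u\ne v,\ (v,u)\notin E}a_vg_vg_u^2+\frac12\sum_v a_vg_v^3 .
\]
In general, each free pair adds the smaller of its two possible monomials. Put
\[
\Lambda_p^2=\sup_{g\ge0}\ \frac{\langle a,g\rangle^3}{Q(g)+p^{-1}\langle a,g\rangle\,\|g\|_2^2}.
\]
Our first contribution is a two-sided Khintchine inequality (Theorem \ref{thm:khin}): for semicircular summands, any bigraph and any even $p$, we have $e^{-1}\Lambda_p\le\|X\|_p\le\frac52\Lambda_p$. The second is the extension to arbitrary distributions (Theorems \ref{thm:main} and \ref{thm:norm}):
\[
\max\{\Lambda_p/e,\ \Gamma_p/100\}\ \le\ \|X\|_p\ \le\ 7\Lambda_p+6\Gamma_p ,\qquad p=2,4,6,\dots,\infty .
\]
Here $\Gamma_p$ is Lata{\l}a's functional, with the product over all variables replaced by the clique polynomial of the graph of tensor pairs.

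The third contribution concerns the central limit theorem. If the digraphs converge to a kernel $W$, then the BMT central limit law has compact support if and only if
\[
\Big(\int f\Big)^3\le C\iint\big(1-W(x,y)\big)f(x)f(y)^2\,dx\,dy\qquad\text{for all bounded }f\ge0
\]
holds with some finite $C$. For the best $C$, the edge of the support lies between $\sqrt C/e$ and $2\sqrt C$. Theorem \ref{thm:compact} proves this for all bigraphs, and Theorem \ref{thm:profiles} lists all possible growth rates of the moments of central limit laws.

The main step is the upper bound by $\Lambda_p$. We regard the square of a vector in Fock space as the law of a random word, delete letters at random, and differentiate the quadratic form of $X$ along this flow. The form $Q$ appears in the derivative. The idea of reaching a mean-field problem by revealing a random part of a configuration is borrowed from product-state approximations \cite{BH} and localization schemes \cite{CE}. Here it gives a constant-factor estimate with no hypothesis on the graph.

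Section 2 fixes the combinatorial notation. In Section 3 we write even moments as integrals of non-negative functions. Section 4 proves the Khintchine inequality, Section 5 treats arbitrary summands, and Section 6 treats central limit laws. Section 7 lists what remains open.

\section{Graphs, Partitions and Words}

In this section we recall bigraph independence and the words that index its Fock space. We then define the cubic form.

\subsection{Bigraph independence}

\begin{defn}
A \emph{bigraph} $G=(V,E,T)$ is a finite digraph $(V,E)$ without loops together with a symmetric set $T\subset E$ of \emph{tensor pairs}. We put
\begin{align*}
\BB&=\{(v,u):u\ne v,\ (v,u)\notin E\},\\
\FF&=\{(v,u):(v,u),(u,v)\in E\setminus T\}\cup\{(v,v):v\in V\}.
\end{align*}
We say that $u$ \emph{obstructs} $v$ if $(v,u)\in\BB$. The off-diagonal pairs in $\FF$ are called \emph{free}. A \emph{clique} is a set $K\subset V$, possibly empty, in which any two distinct vertices form a tensor pair.
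\end{defn}

A \emph{labelled partition} of $[m]=\{1,\dots,m\}$ is a partition with a label $c(C)\in V$ on each block $C$. It is \emph{compatible} if the following hold for all distinct blocks $C,D$.
\begin{enumerate}[(C1)]
\item If $C$ has an element between $\min D$ and $\max D$, then $c(D)$ does not obstruct $c(C)$.
\item If $C$ and $D$ cross, then $(c(C),c(D))\in T$.
\end{enumerate}

\begin{defn}\label{def:ind}
Subalgebras $(\mathcal A_v)_{v\in V}$ of $(\mathcal A,\varphi)$ are \emph{$G$-independent} if
\[
\varphi(y_1\cdots y_m)=\sum_\pi\kappa_\pi(y_1,\dots,y_m)\qquad\text{whenever }y_j\in\mathcal A_{v_j}.
\]
Here $\kappa_\pi$ is the product of the free cumulants over the blocks of $\pi$, and $\pi$ runs over the compatible labelled partitions in which the block of each $j$ has label $v_j$. Variables are $G$-independent if the non-unital algebras they generate are.
\end{defn}

This is \cite[Definition 1.4]{GJ}, with edges oriented as in \cite{AMV}. By \cite[Proposition 1.5]{GJ}, it is BMT independence when there are no free pairs, and $\epsilon$-freeness when $\BB=\emptyset$. In particular, the algebras indexed by a clique are tensor independent.

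Throughout, $\varphi$ is a state on a unital $*$-algebra. The variables $(x_v)_{v\in V}$ are $G$-independent, self-adjoint and centered, with variances $a_v^2$ where $a_v>0$, and $X=\sum_vx_v$. For even $p$ we write $\|x\|_p=\varphi(x^p)^{1/p}$, and we set $\|x\|_\infty=\lim_{p\to\infty}\|x\|_p$. The latter is the operator norm when $\varphi$ is a faithful state on a $C^*$-algebra.

\subsection{Words}

A \emph{word} is an element of the monoid generated by $V$ with relations $uv=vu$ for $(u,v)\in T$. We use the following standard facts \cite{CaF,Gre}.

The monoid is cancellative. The length $|w|$, the $i$-th occurrence of a letter in $w$, and the word obtained by deleting that occurrence are well defined. So is the relative order of two occurrences whose letters do not form a tensor pair. An occurrence is \emph{initial} if it forms a tensor pair with every letter to its left. The initial occurrences carry distinct letters, and these letters form a clique.

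A word is \emph{reduced} if no representative of it has two equal adjacent letters. Every word arises in a unique way from a reduced word by raising each occurrence to a positive power.

\begin{defn}
A word $v_1\cdots v_n$ is \emph{admissible} if $v_j$ does not obstruct $v_i$ whenever $i<j$. We let $\WW$ be the set of admissible words and $\WW_k$ the set of those of length at most $k$.
\end{defn}

Admissibility does not depend on the representative and is preserved when letters are deleted. Let $(\delta_w)$ be the standard basis of $\ell^2(\WW)$ and let $\Omega=\delta_\emptyset$. Put $\ell_v\delta_w=\delta_{vw}$ if $vw\in\WW$, and $\ell_v\delta_w=0$ otherwise.

\subsection{The cubic form}

\begin{defn}
For $g\in[0,\infty)^V$, let $A(g)=\sum_va_vg_v$, $M(g)=\sum_vg_v^2$ and
\[
Q(g)=\sum_{(v,u)\in\BB}a_vg_vg_u^2+\frac12\sum_{(v,u)\in\FF}\min\{a_vg_vg_u^2,\ a_ug_ug_v^2\}.
\]
For $2\le p\le\infty$ we define $\Lambda_p>0$ by
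\begin{equation}\label{eq:Lambda}
\Lambda_p^2=\max_{g\ne0}\ \frac{A(g)^3}{Q(g)+A(g)M(g)/p}.
\end{equation}
\end{defn}

\begin{rem}\label{rem:Lambda}
The quotient is invariant under scaling of $g$, and $Q(g)>0$ for $g\neq0$, so the maximum exists. As $p$ grows, $\Lambda_p$ increases to $\Lambda_\infty$ and $\Lambda_p^2/p$ decreases. Taking for $g$ the indicator of a clique $K$ gives $\Lambda_\infty\ge\sqrt2\sum_{v\in K}a_v$.
\end{rem}

\section{Moments as Integrals over Intervals}

The aim of this section is a formula for even moments without cancellations. We start from Voiculescu's canonical form of a random variable \cite{Voi}. Closely related Hilbert space models and Boolean cumulant expansions are given in \cite{GJ}, and for $\epsilon$-free semicircular variables the bijection below appears in \cite{OTY}. We prove the versions that we need.

\begin{lem}\label{lem:model}
On the linear span of $(\delta_w)_{w\in\WW}$, let $Y_v=\ell_v+\sum_{n\ge1}\kappa_{n+1}(x_v)(\ell_v^*)^n$. Then
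\[
\varphi(x_{v_1}\cdots x_{v_m})=\langle Y_{v_1}\cdots Y_{v_m}\Omega,\Omega\rangle .
\]
\end{lem}

\begin{proof}
Expand the product and read each term from right to left. Position $j$ either creates a letter $v_j$, which we tag with $j$, or deletes the $n$ leftmost occurrences of $v_j$. If the term leads from $\Omega$ back to $\Omega$, group each deleting position with the tags that it deletes. We obtain a labelled partition $\pi$ without singletons. It determines the term, and the coefficient of the term is $\kappa_\pi$.

Conversely, a labelled partition without singletons prescribes a sequence of such operations. Just before position $j$ is read, the tags present are the $i>j$ whose block has minimum at most $j$, in increasing order. The deletion at $\min C$ is possible and removes the tags of $C$ exactly when every present tag $i<\max C$ from another block $D$ satisfies $(c(C),c(D))\in T$. The blocks $D$ having such a tag are those that cross $C$ and have $\min D<\min C$. Hence the conditions on the deletions amount to (C2).

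The creation at $j$ is possible exactly when no block $D$ with $\min D<j<\max D$ has a label obstructing $v_j$. This is (C1) for the non-minimal elements of the blocks. Given (C2), it implies (C1) in full. Indeed, if $\min C$ lies between $\min D$ and $\max D$, then either $\max C$ does too or the two blocks cross. So the partitions that occur are the compatible ones without singletons. Since $\kappa_1(x_v)=0$, the lemma follows.
\end{proof}

In particular, in the vacuum state, which we also denote by $\varphi$, the operator
\[
S=\sum_va_v(\ell_v+\ell_v^*)
\]
is distributed as a sum of $G$-independent semicircular variables with variances $a_v^2$.

Let $\tau_v$ be a positive measure on $\mathbb R$ whose $m$-th moment is the Boolean cumulant of $x_v$ of order $m+2$, for each $m\geq0$ \cite{SpW}. Such a measure exists because these cumulants are the moments, at the vector $x_v\xi$, of the compression of $x_v$ to the orthogonal complement of its cyclic vector $\xi$. It has mass $a_v^2$ and is supported in $[-\|x_v\|_\infty,\|x_v\|_\infty]$.

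By the proof of Lemma \ref{lem:model}, compatible labelled pairings of $[2n]$ correspond bijectively to walks $\emptyset=w_0,w_1,\dots,w_{2n}=\emptyset$ in $\WW$ in which each step adds or removes an initial letter. The occurrences in $w_i$ correspond to the pairs that straddle the gap between $i$ and $i+1$. We call a pair \emph{exposed} at this gap if its occurrence is initial. We call the pairing \emph{reduced} if every $w_i$ is reduced.

\begin{defn}
A \emph{marked interval} consists of a label $v\in V$, a mark $b\in\mathbb R$ and endpoints $0<s<t<1$. Let $\rho$ be the measure on marked intervals that equals $\tau_v(db)\,ds\,dt$ on those with label $v$.

Almost every $n$-tuple of marked intervals defines a labelled pairing of $[2n]$ through the order of its endpoints. Let $\mathcal C_n$ be the set of tuples whose pairing is compatible, and $\mathcal R_n\subset\mathcal C_n$ the set of those whose pairing is also reduced. For a tuple in $\mathcal R_n$, let $d(r)$ be the sum of the marks of the intervals exposed at the gap containing $r\in[0,1]$.
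\end{defn}

Each labelled pairing corresponds to $n!$ copies of a simplex of volume $1/(2n)!$. Therefore
\begin{equation}\label{eq:S}
\varphi(S^{2n})=\frac{(2n)!}{n!}\,\rho^{\otimes n}(\mathcal C_n).
\end{equation}

\begin{prop}\label{prop:int}
For every even $p$,
\begin{equation}\label{eq:int}
\varphi(X^p)=\sum_{n=0}^{p/2}\frac{p!}{(p-2n)!\,n!}\int_{\mathcal R_n}\Big(\int_0^1d(r)\,dr\Big)^{p-2n}d\rho^{\otimes n}.
\end{equation}
\end{prop}

\begin{proof}
Let $H_v$ be the span of $\delta_v,\delta_{v^2},\dots$. On $\mathbb C\Omega\oplus H_v$ the operator $Y_v$ has the block form
$\left(\begin{smallmatrix}0&\gamma_v\\ \eta_v&Y_v^\circ\end{smallmatrix}\right)$.
Decomposing its moments according to the returns to $\Omega$ identifies $\gamma_v(Y_v^\circ)^m\eta_v$ with the Boolean cumulant $\int b^m\,\tau_v(db)$.

The span of all the $\delta_w$ is the direct sum, over reduced admissible words $v_1\cdots v_j$, of the spaces $H_{v_1}\otimes\dots\otimes H_{v_j}$. On the summand of $w$, the operator $Y_v$ acts as follows. If $v$ is initial in $w$, it applies $Y_v^\circ+\gamma_v$ to the corresponding factor. If $v$ is not initial and $vw\in\WW$, it adds a factor $\eta_v$. Otherwise it is zero.

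Now expand $\langle(\sum_vY_v)^p\Omega,\Omega\rangle$. The steps of types $\eta$ and $\gamma$ form a reduced compatible pairing of $[2n]$ for some $n$. Each of the other $m=p-2n$ steps falls in one of the $2n+1$ gaps and acts on a pair exposed there. A pair with label $v$ that receives $l$ such steps contributes $\int b^l\,\tau_v(db)$. Let $d_i$ be the sum of the marks exposed at gap $i$. Then the pairing contributes the integral, over the marks, of
\[
\sum_{m_0+\dots+m_{2n}=m}\ \prod_id_i^{m_i}
=\frac{p!}{m!}\int_{0<t_1<\dots<t_{2n}<1}\Big(\sum_{i=0}^{2n}d_i(t_{i+1}-t_i)\Big)^m\,dt ,
\]
where $t_0=0$ and $t_{2n+1}=1$. The equality is Dirichlet's integral. Summing over the pairings gives \eqref{eq:int}.
\end{proof}

All integrands in \eqref{eq:int} are non-negative, whatever the odd moments of the $x_v$ are. This reflects the positivity of complete symmetric polynomials of even degree \cite{Hun}. For $U\subset V$, let $\Delta_q(U)$ be the sum of the moments $\varphi(x_{v_1}\cdots x_{v_q})$ with $\{v_1,\dots,v_q\}=U$.

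\begin{cor}\label{cor:pos}
For even $q\ge2$, we have $\Delta_q(U)\ge0$ and $\int b^{q-2}\,\tau_v(db)\le\varphi(x_v^q)$.
\end{cor}

\begin{proof}
Apply \eqref{eq:int} to each subfamily of $(x_v)_{v\in U}$. By inclusion--exclusion, $\Delta_q(U)$ is the contribution of the tuples whose set of labels is $U$. For the second claim, take $V=\{v\}$ and keep only the term $n=1$.
\end{proof}

\section{Khintchine Inequality}

In this section we compare moments with $\Lambda_p$. The lower bound holds for arbitrary distributions, and the upper bound is proved for $S$.

\subsection{The lower bound}

We need the Moon--Moser bound on clique densities \cite{MM}, whose short proof we recall.

\begin{lem}\label{lem:MM}
Let a probability space carry a symmetric measurable relation, called conflict. If two independent points conflict with probability at most $1/k$, then $k$ independent points are free of conflicts with probability at least $k!/k^k$.
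\end{lem}

\begin{proof}
Let $t_j$ be the probability that $j$ points are free of conflicts. For a tuple $z$, let $n(z)$ be the probability that a new point conflicts with no entry of $z$. Let $z^i$ be $z$ without its $i$-th entry. If $z$ has $j\geq2$ entries, then $\sum_i(n(z^i)-n(z))\le1-n(z)$, because the left side counts the points that conflict with exactly one entry. Integrating over conflict-free $z$ and using the Cauchy--Schwarz inequality gives
\[
j\,t_j^2/t_{j-1}\le t_j+(j-1)t_{j+1}.
\]
By induction, $t_{j+1}/t_j\ge1-j/k$ for $1\le j<k$. The product of these bounds is $k!/k^k$.
\end{proof}

\begin{prop}\label{prop:lower}
For every even $p$, we have $\|X\|_p\ge\Lambda_p/e$.
\end{prop}

\begin{proof}
Write $p=2k$. Let $g$ attain the maximum in \eqref{eq:Lambda}, and scale it so that $A^2=pQ+AM$. This is possible because the two sides are homogeneous of different degrees. Then $\Lambda_p^2=pA$ and $M\le A$.

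Let $\rho'$ be the restriction of $\rho$ to the intervals of length at most $g_v/a_v$, where $v$ is the label. The intervals with label $v$ have $\rho'$-mass between $a_vg_v-g_v^2/2$ and $a_vg_v$. Those among them that contain a given point have mass at most $g_v^2/2$. In particular, the total mass $R$ of $\rho'$ is at least $A-M/2$, so that
\[
R\ge A/2,\qquad R^2\ge A^2-AM=pQ .
\]

Say that two intervals conflict if they violate (C1) or (C2), or if they meet and have the same label. We bound the $\rho'\otimes\rho'$-mass of the ordered pairs in conflict. The pairs $(I,J)$ with labels $(v,u)$ in which $J$ contains an endpoint of $I$ have mass at most $a_vg_vg_u^2$. There are three types of conflict.
\begin{itemize}
\item Violations of (C1) have mass at most $2\sum_{(v,u)\in\BB}a_vg_vg_u^2$.
\item Any other conflict between distinct labels is a crossing with $(v,u)$ a free pair. Each interval then contains an endpoint of the other, so for this ordered pair of labels the mass is at most $\min\{a_vg_vg_u^2,a_ug_ug_v^2\}$.
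\item If two intervals with label $v$ meet, one contains the left endpoint of the other. Such pairs have mass at most $a_vg_v^3$.
\end{itemize}
The total is at most $2Q\le R^2/k$.

A conflict-free $k$-tuple lies in $\mathcal R_k$, since the words of its walk have no repeated letters. Keeping only the term $n=k$ in \eqref{eq:int} and applying Lemma \ref{lem:MM} to $\rho'/R$, we get
\[
\varphi(X^p)\ge\frac{p!}{k!}\,R^k\,\frac{k!}{k^k}\ge p!\Big(\frac Ap\Big)^k=\frac{p!}{p^p}\,\Lambda_p^p\ge(\Lambda_p/e)^p.\qedhere
\]
\end{proof}

\subsection{Thinning a random word}

Fix $k\ge1$ and a strictly positive probability measure $\nu$ on $\WW_k$. For $0<s\le1$, draw a word from $\nu$ and keep each of its occurrences independently with probability $s$. Let $\nu_s$ be the law of the result and let $\psi_s=\sqrt{\nu_s}$. We regard $\psi_s$ as a function on all words, positive on $\WW_k$ and zero elsewhere. For $w\in\WW_k$, define $g^{s,w}\in[0,\infty)^V$ by
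\[
g^{s,w}_v=\psi_s(vw)/\psi_s(w).
\]
We write $\EE_sA=\sum_w\nu_s(w)A(g^{s,w})$, and similarly for other functions of $g$. Put
\[
F(s)=\EE_sA=\sum_va_v\sum_w\psi_s(w)\psi_s(vw).
\]

\begin{lem}\label{lem:thin}
For $0<s\le1$, we have $2sF'(s)\le F(s)-\EE_sQ$.
\end{lem}

\begin{proof}
We write $\psi$ for $\psi_s$. Let $\Ins(w)$ be the finite set of pairs $(z,i)$, where $z$ is any word and $i$ is an occurrence in $z$ whose deletion leaves $w$. Differentiating the probability $s^{|J|}(1-s)^{n-|J|}$ of keeping a given set $J$ out of $n$ occurrences, we find
\[
s\,\partial_s\nu_s(w)=|w|\,\nu_s(w)-\sum_{(z,i)\in\Ins(w)}\nu_s(z).
\]
Fix $v$ and let $F_v=\sum_w\psi(w)\psi(vw)$. Here and in the next three displays, $w$ runs over the words with $vw\in\WW_k$. We obtain
\begin{equation}\label{eq:der}
2sF_v'=\sum_w\psi(w)\psi(vw)\Big[2|w|+1-\sum_{(z,i)\in\Ins(w)}\frac{\psi(z)^2}{\psi(w)^2}-\sum_{(z,i)\in\Ins(vw)}\frac{\psi(z)^2}{\psi(vw)^2}\Big].
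\end{equation}

Prefixing $v$ gives an injection $(z,i)\mapsto(vz,i)$ from $\Ins(w)$ to $\Ins(vw)$. In every element of its image, the first occurrence of $v$ is initial and is not the distinguished one. Hence, for each $u$ with $(v,u)\notin T$, including $u=v$, the word $uvw$ with its first $u$ distinguished lies in $\Ins(vw)$ but not in the image.

We match the terms of the two inner sums in \eqref{eq:der} along the injection and use $y^2+y'^2=(y-y')^2+2yy'$. The mixed products contribute
\[
-2\sum_w\sum_{(z,i)\in\Ins(w)}\psi(z)\psi(vz)=-2\sum_z|z|\,\psi(z)\psi(vz),
\]
because $\WW_k$ is closed under deletion. This cancels the contribution of $2|w|$. Of the squared differences we keep only those where $z=uw$, its first $u$ is distinguished, and $(v,u)\notin T$. Of the unmatched terms we keep only the words $uvw$ found above. Thus
\begin{equation}\label{eq:der2}
2sF_v'\le F_v-\sum_w\psi(w)\psi(vw)\sum_{u:(v,u)\notin T}\bigg[\Big(\frac{\psi(uw)}{\psi(w)}-\frac{\psi(vuw)}{\psi(vw)}\Big)^2+\frac{\psi(uvw)^2}{\psi(vw)^2}\bigg].
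\end{equation}

Multiply by $a_v$ and sum over $v$. Fix $w\in\WW_k$ and write $g=g^{s,w}$. When $g_ug_v>0$, put
\[
\theta_{vu}=\frac{\psi(vuw)}{\psi(w)g_ug_v}.
\]
The subtracted term indexed by $w,v,u$ is then $\nu_s(w)L_{vu}$, where
\[
L_{vu}=a_vg_vg_u^2\big[(1-\theta_{vu})^2+\theta_{uv}^2\big].
\]
If $(v,u)\in\BB$, then $vuw$ is not admissible. So $\theta_{vu}=0$ and $L_{vu}\ge a_vg_vg_u^2$. If $(v,u)\in\FF$, the inequality $(1-\theta)^2+\theta^2\ge\frac12$, applied to $\theta_{vu}$ and to $\theta_{uv}$, gives
\[
L_{vu}+L_{uv}\ge\min\{a_vg_vg_u^2,\ a_ug_ug_v^2\}.
\]
This includes the case $u=v$. Pairs with $g_ug_v=0$ do not contribute to $Q(g)$. Therefore the subtracted terms indexed by $w$ add up to at least $\nu_s(w)Q(g)$.
\end{proof}

\begin{prop}\label{prop:upper}
For every integer $k\ge1$ and every $2\le p\le\infty$,
\[
\|S\|_{2k}\le\Big(4+\frac{9k}{2p}\Big)^{1/2}\Lambda_p .
\]
\end{prop}

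\begin{proof}
A closed walk of length $2k$ from the empty word stays in $\WW_k$. So $\|S\|_{2k}$ is at most the norm of the compression of $S$ to $\ell^2(\WW_k)$. This compression is a finite symmetric matrix with non-negative entries. Its norm is therefore the supremum of $\langle S\psi,\psi\rangle$ over strictly positive unit vectors $\psi\in\ell^2(\WW_k)$.

Take such a vector and put $\nu=\psi^2$. Lemma \ref{lem:thin} gives $(2sF)'\le\EE_s(3A-Q)$. Since $F$ is bounded, it follows that
\begin{equation}\label{eq:flow}
\langle S\psi,\psi\rangle=2F(1)\le\int_0^1\EE_s(3A-Q)\,ds .
\end{equation}
For $g\ne0$, put $r=Q/A$. By \eqref{eq:Lambda} we have $A\le\Lambda_p(r+M/p)^{1/2}$. Since $3A-Q=A(3-r)$ and $r(3-r)^2\le4$ on $[0,3]$, we get
\[
3A-Q\le\Lambda_p\,(4+9M/p)^{1/2}.
\]
This also holds for $g=0$. Finally, $\EE_sM=\sum_{v,w}\nu_s(vw)$ is the expected number of initial letters of the thinned word, so it is at most $sk$. Jensen's inequality in \eqref{eq:flow} finishes the proof.
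\end{proof}

Take $p=2k$, and then $p=\infty$, in Proposition \ref{prop:upper}. Together with Proposition \ref{prop:lower}, this proves the following.

\begin{thm}[Khintchine inequality]\label{thm:khin}
For every bigraph, all positive weights $(a_v)$ and every even $p$,
\[
\frac1e\,\Lambda_p\le\|S\|_p\le\frac52\,\Lambda_p\qquad\text{and}\qquad\frac1e\,\Lambda_\infty\le\|S\|_\infty\le2\,\Lambda_\infty .
\]
\end{thm}

\section{Sums of Arbitrary Variables}

We now show that, beyond their variances, the distributions of the summands enter only through the cliques.

\begin{defn}
For even $p$ and $t>0$, let
\[
\chi_v(t)=\sum_{n=2,4,\dots,p}\binom pn\frac{\varphi(x_v^n)}{t^n},\qquad Z_p(t)=\sum_{K\text{ clique}}\ \prod_{v\in K}\chi_v(t).
\]
We define $\Gamma_p$ as the unique $t>0$ with $Z_p(t)=e^p$. We also put $\Gamma_\infty=\max_K\sum_{v\in K}\|x_v\|_\infty$, the maximum being taken over cliques.
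\end{defn}

For tensor independent symmetric variables we have $Z_p(t)=\prod_v\varphi((1+x_v/t)^p)$, and $\Gamma_p$ is the functional of \cite{Lat}.

\begin{thm}[Moments of sums]\label{thm:main}
For every bigraph $G$, all centered self-adjoint $G$-independent variables $(x_v)$ and every even $p$,
\[
\max\Big\{\frac{\Lambda_p}e,\ \frac{\Gamma_p}{100}\Big\}\le\Big\|\sum_vx_v\Big\|_p\le7\Lambda_p+6\Gamma_p .
\]
\end{thm}

\begin{proof}
\textbf{Upper bound.} For even $m$, put
\[
I_{j,m}=\sum_{K\text{ clique},\ |K|=j}\ \int\Big(\sum_{v\in K}b_v\Big)^m\prod_{v\in K}\tau_v(db_v).
\]
In \eqref{eq:int} we use Jensen's inequality $(\int_0^1d(r)\,dr)^m\le\int_0^1d(r)^m\,dr$. Fix $r$, and suppose that $j$ of the $n$ intervals are exposed at $r$. Their labels are distinct and form a clique. Each of them contains $r$, which confines its endpoints to a set of area $r(1-r)\le\frac14$. The other $n-j$ intervals form an element of $\mathcal C_{n-j}$. Dropping all other constraints, we obtain
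\[
\frac1{n!}\int_{\mathcal R_n}d(r)^m\,d\rho^{\otimes n}\le\sum_{j=0}^n\frac{\rho^{\otimes(n-j)}(\mathcal C_{n-j})}{(n-j)!}\,4^{-j}I_{j,m}.
\]
By \eqref{eq:S} and the substitution $q=p-2n+2j$, it follows that
\begin{equation}\label{eq:split}
\varphi(X^p)\le\sum_{q=0,2,\dots,p}\binom pq\varphi(S^{p-q})\,P_q,\qquad\text{where}\quad P_q=\sum_{j=0}^{q/2}\frac{q!}{(q-2j)!}\,4^{-j}I_{j,q-2j}.
\end{equation}

Let $t=2\Gamma_p$. We have $q!/(q-2j)!\le(p(p-1))^j$ and, for $|K|=j$,
\[
\Big|\sum_{v\in K}b_v\Big|^{q-2j}\le t^{q-2j}\prod_{v\in K}(1+|b_v|/t)^{p-2}.
\]
Moreover, $(1+|y|)^{p-2}\le(1+y)^{p-2}+(1-y)^{p-2}$. So Corollary \ref{cor:pos} gives
\[
\frac{p(p-1)}{4t^2}\int\Big(1+\frac{|b|}t\Big)^{p-2}\tau_v(db)\le\sum_{n=2,4,\dots,p}\binom p2\binom{p-2}{n-2}\frac{\varphi(x_v^n)}{t^n}\le\chi_v(t/2),
\]
where we used $\binom p2\binom{p-2}{n-2}=\binom n2\binom pn\le2^n\binom pn$. Hence $P_q\le t^qZ_p(t/2)=t^qe^p$. Now \eqref{eq:split} and Theorem \ref{thm:khin} yield
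\[
\|X\|_p\le e\,(\|S\|_p+2\Gamma_p)\le7\Lambda_p+6\Gamma_p .
\]

\noindent\textbf{Lower bound.} By Proposition \ref{prop:lower}, it remains to show that $Z_p(t)\le e^p$ for $t=100\|X\|_p$.

Let $K$ be a clique of size $j\ge1$, let $q\ge 2j$ be even and put $m=q-2j$. Take classical independent variables $\xi_v,\theta_v$ for $v\in K$, where $\xi_v$ has the moments of $x_v$ and $\theta_v$ has density $2(1-\theta)$ on $[0,1]$. The variables indexed by $K$ are tensor independent, and $\EE\,\theta_v^l=2\,l!/(l+2)!$. The multinomial theorem therefore gives
\[
\Delta_q(K)=q!\sum_{\substack{n_v\ge2\\ \sum n_v=q}}\ \prod_{v\in K}\frac{\varphi(x_v^{n_v})}{n_v!}=\frac{q!}{2^j\,m!}\ \EE\Big[\prod_{v\in K}\xi_v^2\ \Big(\sum_{v\in K}\theta_v\xi_v\Big)^m\Big].
\]
Condition on the $\xi_v$, and choose a sign whose variables carry at least half of $\sum|\xi_v|$. With probability at least $4^{-j}$ we have $\theta_v\ge\frac12$ for those variables and $\theta_v\le\frac14$ for the others. In that event $|\sum\theta_v\xi_v|\ge\frac18\sum|\xi_v|$. Recall that $m$ is even. Expanding $(\sum|\xi_v|)^m$ and keeping only even exponents, we obtain
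\begin{equation}\label{eq:sym}
\Delta_q(K)\ge8^{-q}\,q!\sum_{\substack{n_v\ge2\text{ even}\\ \sum n_v=q}}\ \prod_{v\in K}\frac{\varphi(x_v^{n_v})}{n_v!}.
\end{equation}

The terms of $Z_p(t)$ are indexed by a clique $K$ and even exponents $2\le n_v\le p$ for $v\in K$. Let $Z^{(q)}$ be the sum of the terms of degree $\sum n_v=q$. For even $q\le p$, Corollary \ref{cor:pos} gives $\sum_K\Delta_q(K)\le\varphi(X^q)\le\|X\|_p^q$. Together with \eqref{eq:sym} and $\binom pn\le p^n/n!$, this shows that $Z^{(q)}\le(0.08\,p)^q/q!$. If also $q\ge p/2$, this bound is at most $(0.16\,e)^q\le2^{-q}$. As only even degrees occur,
\[
\sum_{q\le p}Z^{(q)}\le e^{0.08p},\qquad\sum_{p/2\le q\le p}Z^{(q)}\le\frac13 .
\]

Given an arbitrary term, split its clique into groups of degree in $[p/2,p]$ and one remainder, possibly empty, of degree less than $p/2$. To do so, let each vertex with $n_v\ge p/2$ form a group, and group the other vertices greedily. All these sets are cliques, the term is the product of the corresponding smaller terms, and these determine it. Hence
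\[
Z_p(t)\le e^{0.08p}\sum_{i\ge0}3^{-i}\le e^p.\qedhere
\]
\end{proof}

\begin{thm}[Norms of sums]\label{thm:norm}
Under the same hypotheses,
\[
\max\Big\{\frac{\Lambda_\infty}e,\ \frac{\Gamma_\infty}2\Big\}\le\Big\|\sum_vx_v\Big\|_\infty\le2\Lambda_\infty+\Gamma_\infty .
\]
\end{thm}

\begin{proof}
We have $|d(r)|\le\Gamma_\infty$. So \eqref{eq:S} and \eqref{eq:int} give $\|X\|_p\le\|S\|_p+\Gamma_\infty$, and the upper bound follows from Theorem \ref{thm:khin}. The first lower bound is the limit of Proposition \ref{prop:lower}.

For a clique $K$, Corollary \ref{cor:pos} gives $\|X\|_\infty\ge\|\sum_{v\in K}x_v\|_\infty$. The law of the latter sum is a classical convolution, so the diameters of the supports add. Since $x_v$ is centered, its support has diameter at least $\|x_v\|_\infty$. This gives the second lower bound.
\end{proof}

\begin{cor}
Let $(t_v)$ be the generators of a right-angled Coxeter or Artin group with finite commutation graph $(V,T)$, acting in the regular representation. Put $y_v=t_v$ in the Coxeter case and $y_v=(t_v+t_v^{-1})/\sqrt2$ in the Artin case. For positive weights $(a_v)$, the operator norm of $\sum_va_vy_v$ lies between $\Lambda/e$ and $3\Lambda$, where
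\[
\Lambda^2=\max_{g\ge0,\ g\neq0}\ \frac{2\,(\sum_va_vg_v)^3}{\sum_{(v,u)\notin T}g_ug_v\min\{a_vg_u,a_ug_v\}}
\]
and the last sum runs over ordered pairs, the diagonal included.
\end{cor}

\begin{proof}
The $y_v$ are $\epsilon$-free for the canonical trace \cite{SW,CF}, which is faithful. They are centered, with variance $1$ and norm at most $\sqrt2$. So $\Gamma_\infty\le\Lambda_\infty=\Lambda$ by Remark \ref{rem:Lambda}, and Theorem \ref{thm:norm} applies.
\end{proof}

\section{Central Limit Laws}

In this section $G_N$ is a bigraph on $[N]$. We consider $N$ centered self-adjoint $G_N$-independent variables with unit variance and uniformly bounded moments of each order. Let $X_N$ be their sum divided by $\sqrt N$. Let $S_N$ and $\Lambda_p(G_N)$ correspond to the weights $a_v=N^{-1/2}$.

A partition of $[m]$ without singletons is either a pairing or has at most $(m-1)/2$ blocks. Hence Definition \ref{def:ind} gives, as in \cite[Section 5]{AMV},
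\begin{equation}\label{eq:univ}
\varphi(X_N^m)=\varphi(S_N^m)+O(N^{-1/2}).
\end{equation}
If $X_N$ converges in moments to $\mu$, we call $\mu$ the \emph{central limit law} of $(G_N)$. It is symmetric, and it is determined by its moments because they are at most Gaussian. We write $\|\mu\|_p$ for the $L^p(\mu)$-norm of the identity function.

\subsection{Compactness of the support}

Divide $[0,1]$ into $N$ cells of measure $1/N$, one for each vertex. Let $\beta_N(x,y)$ and $\alpha_N(x,y)$ be the indicators that the cells of $x$ and $y$ form a pair in $\BB$ and in $\FF$, respectively. Recall the cut norm
\[
\|\gamma\|_\square=\sup_{0\le f,h\le1}\Big|\iint\gamma(x,y)f(x)h(y)\,dx\,dy\Big| .
\]

\begin{defn}
A \emph{limit kernel} of $(G_N)$ is a pair $\beta,\alpha:[0,1]^2\to[0,1]$ such that $\beta_N\to\beta$ and $\alpha_N\to\alpha$ in cut norm, along a subsequence and for some choice of cells. For bounded $f\ge0$, put
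\[
\mathcal Q(f)=\iint f(x)f(y)\Big[\beta(x,y)f(y)+\tfrac12\alpha(x,y)\min\{f(x),f(y)\}\Big]dx\,dy ,
\]
and for $2\le p\le\infty$ let
\[
\Lambda_p(\beta,\alpha)^2=\sup_{f\neq0}\ \frac{(\int f)^3}{\mathcal Q(f)+p^{-1}\int f\int f^2}\ \in(0,\infty].
\]
\end{defn}

Every sequence has a limit kernel, by the compactness theorem for graph limits \cite{Lov} in its directed, edge-coloured form \cite{DJ,ADW}. For BMT independence, $\alpha=0$ and $\beta=1-W$, where $W$ is the limit of the adjacency matrices. For $\epsilon$-freeness, $\beta=0$ and $1-\alpha$ is the limit of the commutation graphs.

\begin{lem}\label{lem:cont}
For finite $p$, we have $\Lambda_p(G_N)\to\Lambda_p(\beta,\alpha)$ along the subsequence.
\end{lem}

\begin{proof}
Let $R(f)$ be the quotient above, and define $\mathcal Q_N$ and $R_N$ from $(\beta_N,\alpha_N)$. Substituting $g_v=f_v/\sqrt N$ shows that $\Lambda_p(G_N)^2$ is the maximum of $R_N$ over the functions that are constant on cells. Writing $\min\{f(x),f(y)\}=\int_0^L\mathbf 1_{f(x)>r}\mathbf 1_{f(y)>r}\,dr$, we see that
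\begin{equation}\label{eq:cut}
|\mathcal Q_N(f)-\mathcal Q(f)|\le L^3\big(\|\beta_N-\beta\|_\square+\|\alpha_N-\alpha\|_\square\big)\qquad\text{for }0\le f\le L .
\end{equation}

Let $f_N$ attain this maximum, with $\int f_N=1$. Since $R_N(f_N)\ge R_N(1)\ge p/(p+1)$, we have $\int f_N^2\le p+1$. For $L>p+1$, the function $f_N'=\min\{f_N,L\}$ thus has integral at least $c=1-(p+1)/L$. Truncation does not increase the denominator, so $R_N(f_N')\ge c^3\Lambda_p(G_N)^2$. The denominators of $R_N(f_N')$ and $R(f_N')$ are at least $c^3/p$. By \eqref{eq:cut} we get $\limsup c^3\Lambda_p(G_N)^2\le\Lambda_p(\beta,\alpha)^2$, and we let $L\to\infty$.

Conversely, fix a bounded $f\ne0$. Pick independently a uniform point in each cell, and let $\tilde f_N$ equal, on that cell, the value of $f$ at this point. The quantities $\int\tilde f_N$, $\int\tilde f_N^2$ and $\mathcal Q_N(\tilde f_N)$ have means $\int f$, $\int f^2$ and $\mathcal Q_N(f)+O(1/N)$. Moving one point changes each of them by $O(1/N)$, so their variances are $O(1/N)$. By \eqref{eq:cut}, $R_N(\tilde f_N)\to R(f)$ in probability. Hence $\liminf\Lambda_p(G_N)^2\ge R(f)$.
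\end{proof}

\begin{thm}[Compactness criterion]\label{thm:compact}
Let $\mu$ be the central limit law of $(G_N)$, let $(\beta,\alpha)$ be any limit kernel, and write $\Lambda_p=\Lambda_p(\beta,\alpha)$.
\begin{enumerate}[(i)]
\item For even $p$, we have $\Lambda_p/e\le\|\mu\|_p\le\frac52\Lambda_p$, and
\[
\mu(|x|\ge7\Lambda_p)\le e^{-p},\qquad\mu(|x|\ge\Lambda_p/6)\ge e^{-5p}.
\]
\item The law $\mu$ has compact support if and only if there is $C<\infty$ such that
\begin{equation}\label{eq:cubic}
\Big(\int f\Big)^3\le C\,\mathcal Q(f)\qquad\text{for all bounded }f\ge0 .
\end{equation}
For the least such $C$, we have $\sqrt C/e\le\max\operatorname{supp}\mu\le2\sqrt C$.
\end{enumerate}
\end{thm}

\begin{proof}
The moment bounds follow from \eqref{eq:univ}, Theorem \ref{thm:khin} and Lemma \ref{lem:cont}. The first tail bound is Markov's inequality. Since $\Lambda_{2p}\le\sqrt2\Lambda_p$, we have $\|\mu\|_{2p}\le10\|\mu\|_p$. The Paley--Zygmund inequality then gives
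\[
\mu\big(|x|\ge\tfrac12\|\mu\|_p\big)\ge(1-2^{-p})^2\,10^{-2p}\ge e^{-5p},
\]
which proves (i).

The least $C$ in \eqref{eq:cubic} is $\Lambda_\infty^2=\sup_{p<\infty}\Lambda_p^2$. So (i) gives $\|\mu\|_\infty\ge\Lambda_\infty/e$. For fixed $k$ and finite $p$, Proposition \ref{prop:upper} passes to the limit and gives $\|\mu\|_{2k}\le(4+9k/(2p))^{1/2}\Lambda_p$. Let $p\to\infty$ and then $k\to\infty$.
\end{proof}

The criterion can be stated without kernels: $\mu$ has compact support if and only if $\sup_{p<\infty}\limsup_N\Lambda_p(G_N)<\infty$.

Every symmetric $\beta$ occurs with $\alpha=0$. To see this, sample independent uniform points $\zeta_1,\zeta_2,\dots$ of $[0,1]$. Independently for each pair, make $i,j$ tensor independent with probability $1-\beta(\zeta_i,\zeta_j)$, and Boolean independent otherwise. Almost surely, this increasing sequence of graphs converges to $1-\beta$ in cut distance and in all homomorphism densities \cite{Lov}. Up to $o(1)$, the moments of $S_N$ are finite sums of such densities. So the sequence has a BMT central limit law, which we denote by $\mu_\beta$.

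\begin{exa}
Let $\beta(x,y)=|x-y|^\gamma$ with $\gamma>0$. Then $\mu_\beta$ has compact support if and only if $\gamma\le1$. For $\gamma>1$, the quantity $-\log\mu_\beta(|x|\ge t)$ is of order $t^{2\gamma/(\gamma-1)}$ as $t\to\infty$.

Indeed, the indicator of $[0,p^{-1/\gamma}]$ gives $\Lambda_p^2\ge\frac12p^{1-1/\gamma}$. Conversely, let $\int f=1$ and $\sigma=\min_y\int|x-y|^\gamma f(x)\,dx\le1$. By Markov's inequality, half of the mass of $f$ lies in an interval of length $2(2\sigma)^{1/\gamma}$, so $\int f^2\ge\frac18(2\sigma)^{-1/\gamma}$. Since $\mathcal Q(f)\ge\sigma\int f^2$, we get
\[
\Lambda_p^2\le\sup_{0<\sigma\le1}\frac{8(2\sigma)^{1/\gamma}}{\sigma+1/p}\le8\cdot2^{1/\gamma}\max\{1,p^{1-1/\gamma}\}.
\]
\end{exa}

\begin{exa}
It is not enough to test \eqref{eq:cubic} on indicators, that is, on the edge densities of induced subgraphs. Divide $[0,1]$ into sets $U_j$ of measure $m_j=1/(j(j+1))$, and let $\beta$ be the indicator of $\bigcup_jU_j\times U_j$. The function $f=\sum_{j\le n}m_j^{-1/2}\mathbf 1_{U_j}$ gives $\Lambda_\infty\ge\sum_{j\le n}\sqrt{m_j}$, so $\mu_\beta$ has unbounded support. On the other hand, a set $U$ of measure $u$ has at least half of its measure in the first $\lfloor2/u\rfloor$ sets. Hence $\mathcal Q(\mathbf 1_U)=\sum_j|U\cap U_j|^2\ge u^3/8$.
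\end{exa}

\subsection{The possible tails}

By Theorem \ref{thm:compact}(i), the tails of a central limit law are governed by the growth of its moments. We now determine which growth rates occur.

\begin{defn}
A \emph{profile} is a non-decreasing function $h:[2,\infty)\to[1,\infty)$ such that $h(2)=1$ and $h(p)/p$ is non-increasing. A law $\mu$ \emph{has profile} $h$ if $\frac17\sqrt{h(p)}\le\|\mu\|_p\le7\sqrt{h(p)}$ for all even $p$.
\end{defn}

\begin{thm}\label{thm:profiles}
Every central limit law of a sequence of bigraphs has a profile. Conversely, every profile belongs to a BMT central limit law, which can be obtained with Boolean and tensor relations only.
\end{thm}

\begin{proof}
Since $\|\mu\|_2=1$, Theorem \ref{thm:compact} gives $\frac25\le\Lambda_2\le e$. The same theorem then shows that $\mu$ has profile $h(p)=\Lambda_p^2/\Lambda_2^2$.

Conversely, let $h$ be a profile. It is necessarily continuous. For $j\ge1$, put
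\[
p_j=\sup\{p\ge2:h(p)/p\ge2^{-j}\}\in[2,\infty].
\]
The two monotonicity conditions give $2^{-j}\min\{p,p_j\}\le h(p)$ for all $j$ and $p$. Divide $[0,1]$ into sets $U_j$ of measure $2^{-j}$. Let $\beta=1/p_j$ on $U_j\times U_j$, and $\beta=1$ elsewhere.

Given $p$, choose $j$ with $2^{-j}\le h(p)/p<2^{1-j}$. Then $p\le p_j$, and $f=\mathbf 1_{U_j}$ gives $\Lambda_p^2\ge2^{-j}p/2\ge h(p)/4$.

For the opposite bound, let $\int f=1$ and $u_j=\int_{U_j}f$. We have
\[
\mathcal Q(f)+\frac1p\int f^2=\sum_j\Big(1-u_j+\frac{u_j}{p_j}+\frac1p\Big)\int_{U_j}f^2 .
\]
If every $u_j$ is at most $\frac12$, the right side is at least $\frac12$. If some $u_j>\frac12$, it is at least $(1/p_j+1/p)\,2^j/4\ge1/(4h(p))$. Thus $\Lambda_p^2\le4h(p)$, and $\mu_\beta$ has profile $h$ by Theorem \ref{thm:compact}.
\end{proof}

\section{Concluding Remarks}

We close with some limitations of these results and the questions they raise.

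\begin{enumerate}[(1)]
\item Theorem \ref{thm:compact} answers the compactness question of \cite{AMV} completely. Theorem \ref{thm:profiles} answers their classification question only up to universal constants in the $L^p$-norms. We do not have an exact intrinsic description of the set of limit laws.

\item One cannot expect to replace \eqref{eq:Lambda} by an easily computed expression. For $N$ standard $\epsilon$-free semicircular variables, \cite{CM,OTY} give $2\max\{\omega,\sqrt N\}\le\|S\|_\infty\le2\sqrt{N\omega}$. Knowing $\|S\|_\infty$ up to a constant therefore determines $\omega$ within a factor $O(\sqrt N)$, which is NP-hard \cite{Zuc}.

\item We have treated even exponents and scalar coefficients, and we have not tried to optimize the constants. It would be interesting to extend Theorem \ref{thm:main} to all real $p\ge2$ and Theorem \ref{thm:khin} to operator coefficients.
\end{enumerate}

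\end{document}
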